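# Reentrance of Effective Algebraic Order in Two-dimensional Oscillator Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous weak-disorder solution of the Migdal-Kadanoff (MK) recursion for the two-dimensional XY model with random phase shifts, the equilibrium model that has been proposed for disordered oscillator arrays. At every positive temperature the flow ends in the paramagnetic sink, so algebraic order is only effective. For every rescaling length $b\ge3$ we determine how many iterations it survives. Below the freezing line we obtain the exact asymptotics, including the prefactor. The effective phase boundary is reentrant, with its tip on the Nishimori line, where order lasts $4/\pi$ times longer than in the low-temperature limit. The proof derives Kosterlitz-Thouless flow equations with frozen vortices and controls their errors over exponentially many iterations.

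## I. Introduction

Two-dimensional arrays of oscillators with short-range dissipative coupling do not entrain macroscopically. Identical oscillators can nevertheless show the algebraic order of the Berezinskii-Kosterlitz-Thouless (BKT) phase. It is natural to ask how this order responds to quenched disorder when the noise is weak.

Migliorini [1] related this question to the XY model with random Dzyaloshinskii-Moriya (DM) interactions and wrote MK recursion relations for it. These were iterated numerically for uniform DM terms and for random exchange. Effective algebraic order was detected through the number $N$ of iterations needed to reach the paramagnetic sink. The case of random DM interactions was left open, with the conjecture that the boundary reenters below the Nishimori line and meets $T=0$ vertically at finite disorder.

Here we solve that case at weak disorder. For $b=3$, phase shifts of variance $\sigma_0\to0$, and temperature $T=2s\sigma_0$ with fixed $0<s<1$, we prove
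$$
N\sim\frac{\sin\pi s}{\pi s(1-s)}\,\frac{\sigma_0^{3/2}}{\sqrt{6\pi^5}}\,e^{3\pi^2/(8\sigma_0)} .
$$
This establishes the conjectured reentrance and gives its size and shape. The result concerns the full functional MK recursion for continuous spins, which is exact on a hierarchical lattice. It is not a theorem about the square lattice.

## II. The Model

Consider phase oscillators with antisymmetric phase shifts $A_{jk}$ and white noise $\eta_k$ at temperature $T$:
$$
\dot\theta_k=\sum_{j\sim k}\sin(\theta_j-\theta_k-A_{jk})+\eta_k .
$$
The steady state is the Gibbs measure of
$$
\mathcal H=-\sum_{\langle jk\rangle}\big[J_{jk}\cos(\theta_j-\theta_k)+D_{jk}\sin(\theta_j-\theta_k)\big],\qquad (J,D)=(\cos A,\sin A).\tag{1}
$$
The $A_{jk}$ are independent centered Gaussians of variance $\sigma_0$.

To leading order this is a Kuramoto lattice with frequencies $\omega_k=-\sum_jA_{jk}$, which is the correspondence used in [1]. These frequencies form a lattice divergence. We make no claim about independent frequencies.

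## III. Real Space Renormalization Group Theory

Rubinstein, Shraiman and Nelson [2] predicted that any amount of disorder destroys algebraic order at low enough temperature. Nattermann, Scheidl, Korshunov and Li [3], and Cha and Fertig [4], argued that this reentrance is spurious. In the picture of [3], vortex pairs freeze below $T=2\sigma_0$. Numerical MK calculations in [3] also showed no reentrance.

The closest earlier work is by Scheidl [5] and Tang [6], who obtained square-lattice flow equations by treating dipoles as independent. Our Eq. (16) has the same structure, and the factor $\pi s(1-s)/\sin\pi s$ already appears in Eq. (31b) of [5]. Both papers conclude that the transition is not reentrant. Tang leaves open the effect of rare fluctuations on the low-temperature slope. Later work includes a functional renormalization of the fugacity distribution [7] and Monte Carlo studies [8].

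Rigorous results are few. Gauge symmetry singles out the Nishimori line [9], which is $T=\sigma_0$ for the Villain form of (1). Order on that line has been proved in three or more dimensions [10]. Vertical and reentrant boundaries have recently been studied rigorously for ferromagnetic order in spin glasses [11].

Without disorder, the MK recursion has an approximate Villain fixed line [12] but always flows to high temperature [13]. We know of no earlier rigorous treatment of its disordered version.

## IV. The Migdal-Kadanoff Method

### A. The Recursion Relations

A bond carries a positive weight $w$ on the circle, defined up to a constant factor. One step multiplies $b$ independent weights to form a *bundle*, and then convolves $b$ independent bundles:
$$
w_{n+1}=\Big(\prod_{i=1}^b w_n^{(1i)}\Big)*\dots*\Big(\prod_{i=1}^b w_n^{(bi)}\Big),\qquad w_0(\theta)=e^{\cos(\theta-A)/T}.\tag{2}
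$$
The even and odd parts of $\ln w_n$ are the generalized exchange and DM interactions of [1], at infinite clock parameter. Performing $J$ steps computes exactly the two-terminal partition function of a hierarchical network with $B^2$ bonds, where $B=b^J$ [14].

### B. The Number of Iterations

Write $\operatorname{osc}=\max-\min$, and let $\mathbb E$ denote the disorder average.

**Theorem 1.** *For any independent, identically distributed $C^2$ initial weights with $\mathbb E\max(-\ln w_0)''<\infty$, we have $\mathbb E\operatorname{osc}\ln w_n\to0$.*

Fix any threshold $\varepsilon_0>0$. Let $N$ be the iteration from which $\mathbb E\operatorname{osc}\ln w_n$ stays below $\varepsilon_0$.

**Theorem 2.** *Let $b\ge3$, $\kappa=b/(b+1)$ and $T=2s\sigma_0$, with $s>0$ fixed. As $\sigma_0\to0$,*
$$
N\sim\frac{\sigma_0^{3/2}\,e^{\pi^2\kappa/(2\sigma_0)}}{\sqrt{8\pi^5\kappa}\;\Gamma(1+s)\Gamma(2-s)}\qquad(s<1),\tag{3}
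$$
$$
\ln N\sim2\pi^2\kappa\Big(\frac1T-\frac{\sigma_0}{T^2}\Big)\qquad(s\ge1).\tag{4}
$$

Define the effective boundary after $n$ iterations by $\sigma^{\rm c}_n(s)=\inf\{\sigma_0:N\le n\}$. For $0<s<1$, inverting (3) gives
$$
\sigma^{\rm c}_n(s)=\sigma_n^*+\frac{\pi^2\kappa}{2\ln^2n}\Big[\ln\frac{\sin\pi s}{\pi s(1-s)}+o(1)\Big],\tag{5}
$$
where $\sigma_n^*\sim\pi^2\kappa/(2\ln n)$ does not depend on $s$.

The profile in (5) equals $-\ln[\Gamma(1+s)\Gamma(2-s)]$. It is strictly concave and starts from $0$ with slope $1$. Its maximum, $\ln(4/\pi)$, lies at $s=1/2$, on the Nishimori line.

## V. The Paramagnetic Sink

*Proof of Theorem 1.* Let $\mathcal K=\max(-\ln w)''$, so that $\operatorname{osc}\ln w\le\pi^2\mathcal K/2$. In one step, write the bundles as $e^{-U_l}$. Let $\mathcal K^{(l)}$ be the sum of $\mathcal K$ over bundle $l$, and let $S$ be the mean of $\mathcal K$ over all $b^2$ bonds.

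Share a change of $\theta$ equally among the bundles and drop a variance. This gives
$$
(-\ln w_{n+1})''\le b^{-2}\sum_l\langle U_l''\rangle .
$$
The phase difference across a bundle has density at least $e^{-c_bS}/2\pi$, where $c_b=\pi^2b^2/2$. The function $\mathcal K^{(l)}-U_l''$ is nonnegative and has uniform average $\mathcal K^{(l)}$. Hence
$$
\mathcal K_{n+1}\le\varphi(S),\qquad\varphi(x)=x(1-e^{-c_bx}).
$$
Since $\varphi$ is increasing and $\varphi(x)\le x$, we get $\mathcal K_{n+J}\le\varphi(S_J)$, where $S_J$ is the mean of $b^{2J}$ independent copies of $\mathcal K_n$.

So $m_n=\mathbb E\mathcal K_n$ decreases to a limit $m_\infty$. The law of large numbers gives $m_\infty\le\varphi(m_n)$ for every $n$. Therefore $m_\infty=0$. ∎

We record three consequences for the initial condition (2).

First, $\mathcal K_n\le1/T$, and therefore $|(\ln w_n)'|\le2\pi/T$.

Second, if $b^{2J}\ge8/(Tm_n)$, Chebyshev's inequality gives $m_{n+J}\le m_n(1-\frac14e^{-3c_bm_n/2})$. Iterating, for small $T$,
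$$
N\le n+C\ln^2(1/T)\,e^{2c_bm_n}.\tag{6}
$$

Third, the bound $|w(\theta+i\tau)|\le e^{\tau^2/T}w(\theta)$ for $|\tau|\le1$ holds initially. It is preserved by shifting each bundle by $i\tau/b$, as in [15]. Cauchy's estimate then gives $|(\ln w_n)'''|\le C/T^3$.

## VI. The Role of Disorder

The proof of Theorem 2 follows a running thermal variance $t$ and a running disorder variance $\sigma$. We show that a class of nearly Gaussian bonds is stable and that the flow enters it. We then compute the drift of $(t,\sigma)$ and integrate it.

### A. Nearly Gaussian Bonds

Both $t$ and $\sigma$ lie in $[\sigma_0/L,L\sigma_0]$, with $L$ fixed in Sec. VI E. Constants $c,C$ may depend on $b,s,L$.

We write $x\lesssim y$ for $x\le\sigma_0^{-C}y$, and $\tilde O$ for the corresponding error terms. A quantity is *negligible* if it is $O(e^{-M/\sigma_0})$ for every $M$. Put
$$
\lambda=\min\Big(\frac1t,\frac1{2\sigma}\Big),\qquad r=\lambda t\le1,\qquad\Psi=\lambda-\lambda^2\sigma\in[\lambda/2,\lambda],\qquad\rho=e^{-2\pi^2\kappa\Psi}.
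$$
Up to powers of $\sigma_0$, the number $\rho$ will be the vortex density. Also put $q=6/5$, $\Lambda=\sqrt{\ln(1/\sigma_0)}$ and $\bar\sigma=\sigma+\sigma^2$. Let $g(x)=g_t(x)=e^{-x^2/2t}$, and let $g^\circ$ be its $2\pi$-periodization.

For a bond with random offset $a$ and a random variable $X$, define
$$
\|X\|=\sup_{\zeta\in\mathbb R}e^{-\bar\sigma\zeta^2/2}\,\mathbb E\big[|X|e^{\zeta a}\big].
$$
A bond law belongs to the class $\mathcal C(t,\sigma,\epsilon,\eta)$ if it has a representation, invariant in law under $\theta\to-\theta$, with the following properties.

1. $w(a+x)\propto e^{h(x)}\big(g^\circ(x)+u(x)\big)$, where $|h|\le R\le1$ and $0\le u\le Y\le2e^{\pi^2/2T}$.
2. $|a|\le\Lambda$, $\ \mathbb Ea^2=\sigma$, $\ \|1\|\le1$, $\ \|R^q\|\le\epsilon$ and $\|Y^r\|\le\epsilon$.
3. $|\mathbb Ee^{\zeta a}-e^{\sigma\zeta^2/2}|\le\eta\,e^{\sigma(\operatorname{Re}\zeta)^2/2}$ for complex $|\zeta|\le\Lambda/2\sigma$.

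Here $h$ is a small background and $u$ describes rare large defects. The fractional power of $Y$ adapts the Bhattacharyya-Gallager bound of coding theory [16].

We use the following facts without further comment.

- Property 2 implies Property 3 with some $\eta\lesssim1$. It also implies $\|R\|\le\epsilon^{5/6}$.
- Every bond in the flow satisfies Property 1 with any $a$, with $h=0$ and $u=2w/\min w-g^\circ$. We call this the *crude representation*, and use it whenever a bound on $Y$ exceeds $2e^{\pi^2/2T}$.
- Since $|a|\le\Lambda$, only $|\zeta|\le\Lambda/\sigma$ matters in the norm. Changes of $a$, $t$ or $\sigma$ by at most $\sigma_0^5$ therefore alter the norms by bounded factors and negligible terms.

**The Gaussian network.** Orient all bonds from one terminal to the other. For $a\in\mathbb R^{B^2}$ put $\bar a=B^{-1}\sum a_i$. Let $P$ be the orthogonal projection onto the complement of the gradients.

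Each subnetwork $c$ has its own offset $\bar a_c$. Let $D_c$ be the deviation of $\bar a_c$ from the mean over its bundle. Completing squares bundle by bundle gives
$$
|Pa|^2=\sum_cD_c^2,\qquad(Pa)_i=\sum_{l<J}b^{-l}D_{c_l(i)},\qquad P_{ii}=\kappa(1-B^{-2}),\tag{7}
$$
where $c_l(i)$ is the subnetwork of depth $l$ containing bond $i$.

Put $X=\theta-\bar a$. Integrating the weights $g(\cdot-a_i-k_i)$ over real internal phases gives, up to a common factor,
$$
W_k\,g(X-\bar k),\qquad W_k=e^{-(|P(a+k)|^2-|Pa|^2)/2t}.
$$
The quantity $W_k^r=e^{-\lambda a\cdot Pk-\lambda|Pk|^2/2}$ factorizes over bonds, and $Pk$ is orthogonal to the constant vector. Take network norms with $\bar a$ in place of $a$. If $X_i$ depends only on bond $i$, it follows that
$$
\Big\|W_k^r\prod X_i\Big\|\le e^{-(\Psi-1/4)|Pk|^2/2}\prod\|X_i\|,\tag{8}
$$
$$
\Big\|(W_kW_{k'})^r\prod X_i\Big\|\le C\,e^{-\frac\lambda4|P(k-k')|^2-(\frac\Psi2-\frac\lambda4)|P(k+k')|^2}\prod\|X_i\|.\tag{9}
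$$
In (9), $k$ and $k'$ have bounded length.

Vortex configurations are integer vectors $m$. The vector $Pm$ is specified by one element of $\mathbb Z^b/\mathbb Z(1,\dots,1)$ per bundle. A lowest nontrivial bundle contributes at least $1-1/b\ge8\kappa/9$ to $|Pm|^2$.

Sum over bundles from the top down. By Poisson summation, each shifted Gaussian sum is at most the unshifted one. For real $d$ and $\psi\ge\Psi/5$ this gives
$$
\sum_{Pm}e^{-\psi|P(d+2\pi m)|^2/2}\le\big(1+C\rho^{8\psi/(9\Psi)}\big)^{B^2}.\tag{10}
$$

**The defect expansion.** The function $g^\circ+u$ is the periodization of $g+\hat u$, where $\hat u=u\mathbf 1_{[-\pi,\pi)}$. For a symmetric grid $\mathcal D\subset[-\pi,\pi]$ of mesh about $\sqrt t$,
$$
\hat u\le2Y\sum_{d\in\mathcal D}g(\cdot-d).
$$
Unfolding the circles writes the partition function as a sum over vortex configurations and over the set $S$ of bonds that carry $\hat u$. Each term is at most
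$$
e^{\sum R_i}\prod_{i\in S}(2Y_i)\sum_{d\in\mathcal D^S}W_{d+2\pi m}\,g(X-\bar d-2\pi\bar m).
$$
Define
$$
f_i=2Y_i\sum_{d\in\mathcal D}W_{de_i},\qquad z_i=R_i+\min(1,f_i).
$$
Let $f_*$ be the sum of $\prod_S(2Y_i)\,W_{d+2\pi m}$ over all $(S,d,Pm)$ with $|S|\ge2$ or $Pm\ne0$.

Suppose that $B^2\epsilon^{1/2}\le1$, that $B^2\rho^{1/6}\le1$, and that $\epsilon$ is below a large power of $\sigma_0$. If $Pm\neq0$ and $|d|\le\pi$, then $|P(de_i+2\pi m)|\ge0.46\,|2\pi Pm|$. Subadditivity of $x^r$ and Eqs. (8)–(10) now give, for $i\ne j$,
$$
\|z_i^q\|\lesssim\epsilon,\qquad\|z_i^qz_j^q\|\lesssim\epsilon^2,\qquad\|f_*^r\|\lesssim B^4\big(\epsilon^2+\epsilon\rho^{1/6}+\rho^{8/9}\big).\tag{11}
$$
The last three terms come from $|S|\ge2$, $|S|=1$ and $S=\emptyset$. The bounds also hold with $f_i^r$ in place of $z_i^q$. They allow an extra factor $e^{2\sum R_i}$, because $\|e^{2R}\|\le1+C\epsilon^{5/6}$.

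The next lemma says that dilute defects act additively.

**Lemma 1.** *Let $\mathbb P_0$ be a probability measure. For $\alpha=1,\dots,m$, let $h_\alpha$ be a function with $|h_\alpha|\le2$ and let $M_\alpha$ be a finite positive measure. Put*
$$
z_\alpha=\sup|h_\alpha|+\min(1,|M_\alpha|),\qquad\Delta=\sum_{\alpha\ne\beta}z_\alpha z_\beta,\qquad Z_S=e^{\sum_Sh_\alpha}\Big(\mathbb P_0+\sum_SM_\alpha\Big).
$$
*Let $\Phi_S$ be either $\ln|Z_S|$ or $Z_S/|Z_S|-\mathbb P_0$, where $|\cdot|$ is total variation. If $m\Delta\le1/8$, then*
$$
\Big|\Phi_{\rm all}-\sum_\alpha\Phi_{\{\alpha\}}\Big|\le Cm\Delta .
$$

*Proof.* Let $z_1$ be the largest. If $z_1\ge1/4m$, the others sum to at most $4m\Delta\le1/2$. A constant times that sum bounds both $|\Phi_{\rm all}-\Phi_{\{1\}}|$ and $\sum_{\alpha>1}|\Phi_{\{\alpha\}}|$.

Otherwise $\sum z_\alpha\le1/4$. Multiply $(h_\alpha,M_\alpha)$ by $\tau_\alpha\in[0,1]$. Then $|\partial_{\tau_\alpha}\partial_{\tau_\beta}\Phi|\le Cz_\alpha z_\beta$, and integration gives the claim. ∎

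### B. Stability of the Class

**Proposition 1.** *Let $\delta=10^{-4}$ and let $M$ be large. Suppose that $w_n\in\mathcal C(t,\sigma,\epsilon,\eta)$, with $\rho^{0.85}\le\epsilon\le\sigma_0^M$ and $\eta\lesssim1$. If $\epsilon^{-\delta}\le B\le\epsilon^{-3\delta}$, then $w_{n+J}\in\mathcal C(t',\sigma',\epsilon^{1+\delta/5},\eta')$, where*
$$
|t'-t|+|\sigma'-\sigma|\lesssim B\epsilon^{5/6},\qquad\eta'\lesssim\eta/B+B\epsilon^{5/6}.
$$

*Proof.* Put $\Delta=\sum_{i\ne j}z_iz_j$. We distinguish three events.

- Event I: all offsets $\bar a_c$, including $\bar a$, have modulus at most $\Lambda-1$, and $\Delta\le B^{-4}$.
- Event II: the offsets obey the same bound, and $\Delta>B^{-4}$.
- Event III: some offset is larger. Since $\|1\|\le1$, this event has negligible probability.

*Step 1: the representation on Event I.* The terms with $Pm=0$ and $|S|\le1$ sum to $\sum_{j\in\mathbb Z}Z(X+2\pi j)$, where
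$$
Z(X)=g(X)\Big\langle e^{\sum h_i}\Big(1+\sum_i\hat u_i/g\Big)\Big\rangle .
$$
The average is over the Gaussian network. In it, the argument of bond $i$ has mean $\xi_i+X/B$, with $\xi=-Pa$, and variance $t(1-\kappa)(1-B^{-2})$. Let $\gamma$ be the centered Gaussian density with this variance, and put
$$
\phi_i(\xi)=\ln\int\gamma(x-\xi)\,e^{h_i(x)}\big(1+\hat u_i(x)/g(x)\big)\,dx .
$$
For $|\xi-\xi_i|\le t/10$ we have $\int\gamma(x-\xi)\,\hat u_i/g\,dx\le2f_i$. The function $\hat u_i$ has bounded support, and $|\xi_i|\le2\Lambda J\lesssim1$ by (7). Differentiating $\gamma$ therefore gives $|\phi_i^{(j)}|\lesssim z_i$ on this interval, for $j=1,2,3$.

For $|X|\le3\pi$, Lemma 1 and Taylor's formula yield
$$
\ln\frac{Z(X)}{g(X)}=\sum\phi_i(\xi_i)+\frac{pX}t+\frac{\chi X^2}2+\tilde O\Big(B^{-3}\sum z_i+B^2\Delta\Big),
$$
where
$$
p=\frac tB\sum\phi_i'(\xi_i),\qquad\chi=\frac1{B^2}\sum\phi_i''(\xi_i).
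$$
On Event I we have $\sum z_i\le3$, so $|p|\lesssim1/B$.

Set $a'=\bar a+p$ and $1/t'=1/t-\bar\chi$, with the constant $\bar\chi$ chosen in Step 2. For $|X|\le\pi$, the three terms with $|j|\le1$ equal a constant times $e^{h'}g_{t'}^\circ(X-p)$, where
$$
R'\lesssim|\chi-\bar\chi|+|\bar\chi|/B+B^{-3}\sum z_i+B^2\Delta+\rho .\tag{12}
$$
In particular $R'\le1$. The constant is at least $e^{-\sum R_i-1}$. All other terms are nonnegative and define $u'$, with
$$
Y'\le Ce^{2\sum R_i}\Big[f_*+e^{-3\pi^2/t}\Big(1+\sum f_i\Big)\Big].\tag{13}
$$

*Step 2: the curvature self-averages.* Divide the network into independent blocks of depth $\lfloor J/3\rfloor$. There are at least $B^{4/3}$ blocks. Let $\xi_i^{\rm loc}$ be $\xi_i$ computed inside its own block.

On Event I, Eq. (7) gives $|\xi_i-\xi_i^{\rm loc}|\lesssim B^{-1/3}$. Let $\chi_l$ be the average of $\phi_i''(\xi_i^{\rm loc})$ over block $l$. Then $\chi$ is the mean of the $\chi_l$, up to $\tilde O(B^{-7/3}\sum z_i)$.

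Applying (11) to a block gives $\mathbb E|\chi_l|^q\lesssim\epsilon$. Put $\bar\chi=\mathbb E\chi_l$.

Under the tilt $e^{\zeta\bar a}$ with $|\zeta|\le2\Lambda/\sigma$, the blocks remain independent. The density of each block changes by a factor $1+\tilde O(B^{-1/3})$. For independent centered variables, the von Bahr-Esseen inequality [17] states that $\mathbb E|\sum X_l|^q\le2\sum\mathbb E|X_l|^q$. Applied under the tilt, it gives
$$
\big\||\chi-\bar\chi|^q\,\mathbf 1_{\rm I}\big\|\lesssim B^{-4/15}\epsilon .\tag{14}
$$

*Step 3: the other events.* On Event II take $a'=\bar a$ and $h'=0$. The partition function is at least $\frac12e^{-\sum R_i}g_{t'}^\circ$, so we may take
$$
Y'\le Ce^{2\sum R_i}\Big(1+\sum f_i+f_*\Big).
$$
Some pair of bonds has $z_iz_j\ge B^{-8}$. Hence
$$
\mathbf 1_{\rm II}\le\sum_{i\ne j}(B^8z_iz_j)^q,\qquad\mathbf 1_{\rm II}\le\sum_{j\ne k}(2B^8z_j)^q\quad\text{for every }k.
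$$
Use the first bound for the term $1$ and the second for the term $f_k$.

On Event III take $a'=0$ and the crude representation. Its contribution is negligible.

Combining these bounds with (11)–(14),
$$
\|R'^q\|+\|Y'^r\|\lesssim B^{-1/4}\epsilon+B^{14}\big(\epsilon^2+\epsilon\rho^{1/6}+\rho^{8/9}\big)\lesssim\epsilon^{1+\delta/4}.
$$
The last step uses $\rho^{8/9}\le\epsilon^{1.04}$. For large $M$ the result is below $\epsilon^{1+\delta/5}$, also in the norms defined by $a',t',\sigma'$.

*Step 4: the offset.* Put $p=0$ off Event I. Then $\|p\|\lesssim B\epsilon^{5/6}$. Since $\mathbb E\bar a^2=\sigma$, this bounds $\sigma'-\sigma$.

A symmetric variable with $|a|\le\Lambda$ obeys
$$
\ln\mathbb Ee^{\zeta a}\le\tfrac12\zeta^2(1+\Lambda^2\zeta^2)\,\mathbb Ea^2\qquad(\Lambda|\zeta|\le1).
$$
We verify $\|1\|\le1$ for $a'$ in three ranges.

- For $|\zeta|\le\sigma$, apply this inequality directly to $a'$.
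- For $\sigma\le|\zeta|\le3\Lambda/\sigma$, apply it to each $a_i$ at $\zeta/B$. By symmetry, $\mathbb Ee^{\zeta a'}\le e^{|\zeta|\sup|p|}\,\mathbb Ee^{\zeta\bar a}$. The margin $\sigma'^2$ absorbs the errors.
- For larger $|\zeta|$, use $|a'|\le\Lambda$.

Finally, $\mathbb Ee^{\zeta a}-e^{\sigma\zeta^2/2}$ vanishes to third order at $0$ and is at most $2\eta$ on the unit disc. By Schwarz's lemma it is at most $2\eta|\zeta|^3$ there. On the disc required by Property 3 we therefore have
$$
\mathbb Ee^{\zeta\bar a}=e^{\sigma\zeta^2/2}\big(1+\tilde O(\eta/B)\big).
$$
Passing to $a'$ and $\sigma'$ adds $\tilde O(B\epsilon^{5/6})$ to $\eta'$. Event III remains negligible under these tilts by Chernoff's bound, because $\bar\sigma|\zeta|\le\Lambda/2+1$. ∎

### C. The Initial Condition

**Proposition 2.** *Let $J=\lceil\ln^2\sigma_0\rceil$. For every $M$ and small $\sigma_0$, we have $w_J\in\mathcal C(t,\sigma,\sigma_0^M,\eta)$ with $\eta\lesssim1$, $t=T(1+o(1))$ and $\sigma=\sigma_0+o(\sigma_0^2)$.*

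*Proof.* Put $\nu=\sigma_0^{4/5}$. Choose a smooth even function $v\ge1-\cos$ on $\mathbb R$ such that

- $v=1-\cos$ on $|x|\le\sqrt\nu$;
- $1-\nu\le v''\le1$ and $|v'''|\le1$;
- $v''$ is constant for large $|x|$.

Up to a constant factor, $w_0(A+\cdot)$ is the periodization of $e^{-v/T}$ plus a function between $0$ and $Y_0=2e^{-\nu/3T}$. To see this, subtract $1-e^{-1/T}$ times the periodization from $e^{-(1-\cos x)/T}$.

Let $v_n$ be the potentials obtained from $v(\cdot-A)$ by running (2) on the real line. Then $v_J$ is an even function of $(\theta-\bar A,PA)$, with Hessian between $1-\nu$ and $1$. The upper bound follows by dropping a variance. The lower bound follows from Prékopa's theorem that marginals of log-concave functions are log-concave [18]. The same bounds hold for $G(PA)=-T\ln\int e^{-v_J/T}d\theta$.

The minimizer of $v_J$ is therefore $a=\bar A+\tilde a(PA)$, with $\tilde a$ odd and $\nu$-Lipschitz. The variables $\bar A$ and $PA$ are independent. Gaussian concentration states that $\mathbb Ee^{H(A)}\le e^{\sigma_0\ell^2/2}$ for odd $\ell$-Lipschitz $H$. It gives
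$$
\sigma_0\le\sigma\le\sigma_0(1+\nu^2),\qquad\|1\|\le1 .
$$

*The background.* Let $\Gamma_n$ be a deterministic bound on $|v_n'''|$. In one step let $U_l$ be the bundle potentials and put $H=\sum U_l(x_l)$.

Run the Langevin dynamics of $H$ on the hyperplane $\sum x_l=\theta$, starting from $x_l=\theta/b$ and using the same noise for every $\theta$. Then $v_{n+1}'$ is the long-time limit of $b^{-1}\sum\langle U_l'(x_l)\rangle$. Let $\Pi$ project onto zero-sum vectors. The $\theta$-derivatives of $x$ satisfy
$$
\dot x'=-\Pi H''x',\qquad\dot x''=-\Pi H''x''-\Pi H'''(x',x').
$$
Since $H''=b(I+O(\nu))$, we get $x_l'=1/b+O(\nu)$ and $|x''|\le C\Gamma_n$. Also $\sum x_l'=1$ and $\sum x_l''=0$.

Differentiating twice gives $\Gamma_{n+1}\le(1/b+C\nu)\Gamma_n$, so $\Gamma_n\le2^{-n}$.

Let $K_n$ be $v_n''$ at its minimizer. Differentiating once gives
$$
K_{n+1}=b^{-2}\sum_iK_n^{(i)}+O\Big(\nu\max_{i,j}|K_n^{(i)}-K_n^{(j)}|+2^{-n}\big(1+\max_i|a_i|\big)\Big).
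$$
Let $k_n$ be the least constant with $\mathbb Ee^{\zeta(K_n-\mathbb EK_n)}\le e^{k_n^2\zeta^2/2}$ for all real $\zeta$. Then $k_{n+1}\le(1/b+C\nu)k_n+C2^{-n}$, so $k_n\le C2^{-n}$.

Set $t=T/\mathbb EK_J$. The periodization of $e^{-v_J/T}$ is proportional to $e^hg^\circ$, with
$$
R\lesssim|K_J-\mathbb EK_J|+2^{-J}.
$$
This bound depends only on $PA$. By Cauchy-Schwarz, $\|R^q\|$ is smaller than every power of $\sigma_0$.

*The large defects.* The expansion of Sec. VI A, with $e^{-v/T}$ in place of $g$, gives
$$
Y\le C\sum(2Y_0)^{|S|}\,e^{-[G(PA+Pk)-G(PA)]/T},\qquad k=d+2\pi m,
$$
where the term with $S=\emptyset$ and $Pm=0$ is omitted.

The bracket is at least $Pk\cdot\nabla G+\frac{1-\nu}2|Pk|^2$. The function $Pk\cdot\nabla G$ is odd and $|Pk|$-Lipschitz. Apply Gaussian concentration to $\zeta\tilde a-(r/T)Pk\cdot\nabla G$, using $(x+y)^2\le11x^2+1.1y^2$. The $r$-th power of each exponential then has norm at most $e^{-\Psi|Pk|^2/4}$. By (10),
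$$
\|Y^r\|\lesssim B^2\big(Y_0^r+\rho^{1/6}\big),
$$
which is smaller than every power of $\sigma_0$.

The event that $R>1$ or $|a|>\Lambda$ is negligible. On it we take $a=0$ and the crude representation. ∎

Now apply Proposition 1 repeatedly, each time with the least admissible $J$, at times $n_1<n_2<\dots$. After $O(1/\sigma_0)$ iterations we reach $\epsilon=\rho^{0.85}$ and $\eta=\rho^{0.65}$. At that point we still have $t\sim T$ and $\sigma=\sigma_0+o(\sigma_0^2)$.

Every time between $n_{k+1}$ and $n_{k+2}$ is an admissible distance from $n_k$. Hence, as long as the parameters stay in range, every later iterate satisfies
$$
w_n\in\mathcal C(t_n,\sigma_n,\rho^{0.85},\rho^{0.65}),\qquad|t_{n+1}-t_n|+|\sigma_{n+1}-\sigma_n|\le\rho^{0.7}.\tag{15}
$$

### D. The Flow Equations

Let $\Xi$ be a centered Gaussian of variance $\sigma/\kappa$. The occupation probability of a vortex is
$$
F(x)=\big(1+e^{2\pi\kappa(\pi-x)/t}\big)^{-1}.
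$$

**Proposition 3.** *Let $(t,\sigma)=(t_n,\sigma_n)$ and $\ell=\lceil\rho^{-1/3}\rceil$. With $F=F(\Xi)$,*
$$
\frac{t_{n+\ell}-t_n}\ell=8\pi^2\,\mathbb E[F(1-F)]+O(\rho^{1.04}),\qquad\frac{\sigma_{n+\ell}-\sigma_n}\ell=8\pi^2\,\mathbb E F^2+O(\rho^{1.04}).\tag{16}
$$

*Proof.* We measure a bond by embedding it in a Gaussian medium, in the spirit of effective medium theory [19]. Old defects then cancel at first order.

Keep $(t,\sigma)$ fixed and consider an iterate $w_j$ whose parameters are within $\rho^{0.65}$ of these values. Absorb the mismatch in $t$ into $h$, and the mismatch in $\sigma$ into $\eta$. Then
$$
\|R\|\le\rho^{0.6},\qquad\eta\le\rho^{0.6},\qquad\|Y^r\|\lesssim\rho^{0.85}.
$$

*Step 1: the measurement.* Join the terminals by a spring with weight $e^{-b(\theta-y)^2/2t}$, $\theta\in\mathbb R$. Here $y$ is an independent centered Gaussian of variance $\sigma/b$. The spring is a bundle of $b$ Gaussian bonds, so (8) and (9) apply to expectations in the closed network. Define
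$$
\hat a=(b+1)\langle\theta\rangle-by,\qquad\hat t_j=t+\frac{bt}{\kappa\sigma}\mathbb E[y\hat a],\qquad\hat\sigma_j=\mathbb E[\hat a^2+2by\hat a].
$$
Write $t_j=t(1+x)$. For the single Gaussian weight $g_{t_j}(\cdot-a)$ one finds
$$
\hat a=a+\frac{\kappa x}{1+\kappa x}(y-a).
$$
This gives $(\hat t_j,\hat\sigma_j)=(t_j,\sigma_j)+\tilde O(\rho^{1.3})$.

Restoring the original $h$, $u$ and the vortices changes the measure by $\tilde O(\rho^{17/24})$ in expected total variation. This follows from (8) and (15), since $0.85\cdot5/6=17/24$.

All measures used in this proof confine $\theta$ to a distance $C(\Lambda+|y|)$ from the origin, up to Gaussian tails. For the full measure this follows from $|(\ln w)'|\le2\pi/T$. Total variation errors therefore bound errors in $\hat a$, up to powers of $\sigma_0$ and negligible terms. Thus
$$
|\hat t_j-t_j|+|\hat\sigma_j-\sigma_j|\lesssim\rho^{17/24}.\tag{17}
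$$

*Step 2: vortices in one cell.* Attach the spring to the $b^2$ bonds that make up $w_{j+1}$. For an integer vector $m$,
$$
|Pm|^2=\sum_{l,i}\Big(m_{li}-\frac1b\sum_{i'}m_{li'}\Big)^2+\kappa\bar m^2 .
$$
The least nonzero value is $\kappa$. It is attained by $\pm e_i$, and by $\pm1$ on a whole bundle. The latter is a vortex of the new bond. We call all of these *minimal*.

Every other nonzero class has $|Pm|^2\ge5\kappa/4$, as the following cases show.

- If all bundles are constant, the value is at least $4\kappa$.
- Two nonconstant bundles give at least $2(1-1/b)$.
- A single nonconstant bundle of the form constant $\pm e_i$ gives either $\kappa$ or at least $2\kappa(1-1/b)$.
- Any other nonconstant bundle gives at least $2$ if $b=3$, and at least $2(b-2)/b$ if $b\ge4$.

Minimal vectors that are neither equal nor opposite have inner product at most $\kappa/b$ in modulus. For such a pair, $|P(m\pm m')|^2\ge4\kappa/3$.

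Apply Lemma 1 with two kinds of elementary defect: the bonds $(h_i,\hat u_i)$ and the minimal vortices. Their number is bounded, so the condition on $\Delta$ can be dropped for normalized measures. By (8) and (9), the omitted terms and the products $z_\alpha z_\beta$ contribute the following in expectation, up to powers of $\sigma_0$.

| Contribution | Bound |
|---|---|
| Two bond defects | $\rho^{1.2}$ |
| A background $h_i$ and a vortex | $\rho^{1.6}$ |
| A large defect $\hat u_i$ and a vortex | $\rho^{0.85+1/4}$ |
| A nonminimal vortex | $\rho^{5/4}$ |
| Two minimal vortices | $\rho^{4/3}$ |

The third row uses $|P(2\pi m\pm de_i)|\ge\frac12|2\pi Pm|$. The total error is $\tilde O(\rho^{1.1})$.

*Step 3: cancellation.* Seen from bond $1$, the rest of the Gaussian network is again a spring of stiffness $b$. Its offset is
$$
y_1=\frac1b\Big[\sum_{\text{same bundle},\,i\ne1}a_i+y-\frac1b\sum_{\text{other bundles}}a_i\Big].
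$$
The conditional mean of $\theta$, given the phase difference across bond $1$, has slope $1/b$.

Let $p(w,y)$ be the sum of the elementary responses of $\hat a$ for a single bond, including its own two minimal vortices. Put $\Omega(x)=2\pi[F(x)-F(-x)]$. Up to errors of mean modulus $\tilde O(\rho^{1.1})$,
$$
\hat a_j=a+p(w,y),\qquad\hat a_{j+1}=\bar a+\frac1b\sum_ip(w_i,y_i)+\Omega(y-\bar a).\tag{18}
$$

Suppose first that the offsets entering $y_1$ and $y-\bar a$ are Gaussian with variance $\sigma$. Then:

- $y_1$ has the law of $y$ and is independent of $w_1$;
- $by-y_1$ and $\sum_{i\ne1}a_i$ are uncorrelated with $y_1$;
- $\bar a+by$ is uncorrelated with $y-\bar a$, which has the law of $\Xi$.

With $p_1=p(w_1,y_1)$, these facts give
$$
b\,\mathbb E[yp_1]=\mathbb E[y_1p_1],\qquad b\,\mathbb E[(\bar a+by)p_1]=\mathbb E[(a_1+by_1)p_1].
$$
Insert (18) into the definitions of $\hat t$ and $\hat\sigma$. Products of distinct responses are covered by the table. All remaining terms containing $p$ cancel, and we obtain
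$$
\hat t_{j+1}-\hat t_j=\frac t\kappa\,\mathbb E\,\Omega'(\Xi)+\tilde O(\rho^{1.1}),\qquad\hat\sigma_{j+1}-\hat\sigma_j=\mathbb E\,\Omega(\Xi)^2+\tilde O(\rho^{1.1}).\tag{19}
$$
These are the main terms of (16), because $F(x)F(-x)\le\rho^2$.

*Step 4: the true offsets.* Let $(y_*,\omega)$ be one of the uncorrelated pairs above, with $y_*=y_1$ or $y_*=y-\bar a$. Let $v_*$ be the Gaussian variance of $y_*$. Consider $\mathbb Ee^{\zeta y_*+\zeta'\omega}$ for $|\zeta'|\le1$.

For $|\zeta|\le c\Lambda/\sigma$, Property 3 shows that this transform differs from its Gaussian value by $\tilde O(\rho^{0.6})\,e^{v_*(\operatorname{Re}\zeta)^2/2}$. Larger imaginary parts contribute negligibly, because $y_*$ contains the exactly Gaussian variable $y$.

Invert along $\operatorname{Re}\zeta=x/v_*$, and use Cauchy's formula in $\zeta'$. For $|x|\le c'\Lambda$, the density of $y_*$ differs from its Gaussian value by $\tilde O(\rho^{0.6})\,e^{-x^2/2v_*}$. The same holds for the density weighted by $\omega$. Larger $|x|$ is negligible.

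Each response has Gaussian mean modulus $\lesssim\rho^{0.6}$. The replacement therefore costs $\tilde O(\rho^{1.2})$, and (19) holds for the true offsets.

*Step 5: summation.* The increments in (19) are $O(\rho)$. By (15), (17) and induction, the parameters move by only $\tilde O(\rho^{2/3})$ during $\ell$ steps. They thus stay within the tolerance $\rho^{0.65}$. Summing (19) and using (17) at both ends proves (16), since $17/24+1/3>1.04$. ∎

### E. Integration of the Flow

*Proof of Theorem 2.* Denote the main terms of (16) by $\dot t$ and $\dot\sigma$, and put $\tilde s=t/2\sigma$.

The function $F(x)e^{-\kappa x^2/2\sigma}$ is log-concave. It concentrates at $x=\pi\min(1,1/\tilde s)$, where it is of order $\rho$. Gaussian integration by parts gives $\mathbb E[F(1-F)]=(t/2\pi\sigma)\,\mathbb E[\Xi F]$. Hence
$$
\dot t+\dot\sigma=8\pi^2\,\mathbb EF,\qquad\frac{\dot t}{\dot t+\dot\sigma}=\min(\tilde s,1)+o(1),\qquad\rho\lesssim\mathbb EF\le\rho .
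$$
In each block of $\ell$ steps, $t$ therefore increases, and
$$
-\rho^{0.03}\Delta t\le\Delta\sigma\le(2\sigma/t)\,\Delta t .
$$
So $\sigma/t^2$ does not increase, and $\sigma$ can decrease only by an exponentially small amount. For any constant $L_1$, we can thus choose $L$ so that the parameters stay in range until $t\ge L_1\sigma_0$.

*The final stage.* By (15) and Markov's inequality,
$$
\mathbb P\big(Y>e^{-0.6\pi^2/t}\big)\le\rho^{0.85}e^{0.6\pi^2\lambda}\le e^{-0.03\pi^2\lambda}.
$$
Here we used $\kappa\ge3/4$ and $\Psi\ge\lambda/2$. Together with the bound on $R$, this shows that $\ln w_n-\ln g^\circ(\cdot-a)$ has exponentially small oscillation, except with exponentially small probability. In particular, the sink has not been reached while (15) holds.

Interpolating with the third-derivative bound of Sec. V gives $\mathcal K_n\le1/t+1$ on that event. Hence $m_n\le2/t$. By (6), once $t\ge L_1\sigma_0$ the number of remaining steps is $\lesssim e^{4c_b/(L_1\sigma_0)}$. We choose $L_1$ so large that this is exponentially smaller than the claimed value of $N$.

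*The case $s\ge1$.* The function $\Psi=\max_{0\le\mu\le1/t}(\mu-\mu^2\sigma)$ is nonincreasing in both $t$ and $\sigma$. So $\rho$ never falls below half its initial value $\rho_{\rm in}$, and $N\lesssim1/\rho_{\rm in}$.

Conversely, moving the parameters by $\sigma_0^2$ changes $\rho$ by only a bounded factor. This motion takes $\gtrsim1/\rho_{\rm in}$ steps. This proves (4).

*The case $s<1$.* Substitute $\Xi=\pi+tx/(2\pi\kappa)$, and use dominated convergence together with
$$
\int_{\mathbb R}\frac{e^{-\tilde sx}}{(1+e^{-x})^2}\,dx=\Gamma(\tilde s)\Gamma(2-\tilde s).
$$
Uniformly for $\tilde s$ near $s$, this gives
$$
\dot\sigma\sim4\sqrt{2\pi\sigma/\kappa}\;\Gamma(1+\tilde s)\Gamma(2-\tilde s)\,e^{-\pi^2\kappa/2\sigma}.
$$
While $\sigma$ rises from $\sigma_0+o(\sigma_0^2)$ to $\sigma_0+\sigma_0^{3/2}$, we have $\tilde s=s+o(1)$. The number of steps this takes is
$$
(1+o(1))\int_{\sigma_0}^{\sigma_0+\sigma_0^{3/2}}\frac{d\sigma}{\dot\sigma}\sim\frac{2\sigma_0^2}{\pi^2\kappa\,\dot\sigma(T,\sigma_0)},
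$$
which is the right side of (3).

Afterwards $\rho\ge\rho_{\rm in}e^{c/\sqrt{\sigma_0}}$. Reaching $t=L_1\sigma_0$ therefore takes only a vanishing fraction of this time. ∎

## VII. Conclusions and Future Perspectives

At weak disorder, the conjecture of [1] can now be compared with the solution of the recursion for which it was made.

- **Stability of order.** The recursion has no true BKT phase. However, the lifetime of effective order has a temperature-independent exponent for all fixed $0<T/\sigma_0<2$. This excludes the strong reentrance of [2] and proves the freezing picture of [3] within the MK scheme.
- **Reentrance.** The conjectured reentrance is present, and its tip lies on the Nishimori line. Its relative depth in $\sigma_0$ is only $\ln(4/\pi)/\ln n$. It is therefore invisible at the level of exponents.
- **Low temperatures.** The limiting profile (5) ends at finite disorder, as conjectured. It approaches that end linearly in $T/\sigma_0$, so it does not have the conjectured vertical tangent.

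The last statement takes $\sigma_0\to0$ before $T/\sigma_0\to0$. The proof uses thermal smoothing, and it does not cover $T=0$ itself or a fixed finite clock parameter. Whether the square lattice has a similar weak reentrance is not decided by this work.
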